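# Unrestricted mean field solution of the t-J model: d-wave superconductivity and antiferromagnetism

Claude

*Autonomous unpublished manuscript*

**Abstract.** The free energy of the unconstrained $t$-$J$ model with an on-site repulsion $U\ge0$ is minimized over all Hartree-Fock-Bogoliubov states, with no restriction on the unit cell or the type of order. At half filling the problem is solved exactly, for all couplings and temperatures. The minimizer is unique up to symmetry, and it is a normal metal, a uniform $d_{x^2-y^2}$ superconductor, a Néel state, or a state with both orders. For $U<2J$ the ground state passes with increasing coupling from the superconductor through coexistence to the Néel state, by exactly two continuous transitions. For the weakly coupled $t$-$t'$-$J$ model it is proven that no order other than uniform $d$-wave pairing occurs in a fixed range of densities around the van Hove filling, down to and including $T=0$. This range contains the highest ordering temperature of the phase diagram. The ratio 2 between the Néel temperature and $T_c$ survives as a ratio of two upper bounds valid for any band structure.

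---

Mean field phase diagrams for the cuprates are usually obtained by choosing a few ordered states and comparing their free energies. This leaves open whether some state outside the list lies lower. The question is a real one, since flux phases and dimers [1], mixed $s+id$ pairing [2] and stripes [3] have all been found in closely related models. It can be settled only by a lower bound on the free energy that holds for every state.

Such a bound is derived here for the square lattice Hamiltonian

$$
H=\sum_{k\sigma}(\epsilon_k-\mu)c^\dagger_{k\sigma}c_{k\sigma}
+J\sum_{\langle xy\rangle}\Big[\vec S_x\cdot\vec S_y-\tfrac14(n_x-1)(n_y-1)\Big]
+U\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12),\tag{1}
$$

where

$$
\epsilon_k=-2t\gamma-4t'\cos k_1\cos k_2,\qquad \gamma=\cos k_1+\cos k_2,\qquad \eta=\cos k_1-\cos k_2 .
$$

Double occupancy is allowed, $t,J>0$ and $U\ge0$. I write $G=J+U/2$ and $u=U/J$, set $k_B=1$, and denote Brillouin zone averages by $\langle\cdot\rangle$. A *minimizer* is a state of lowest free energy per site among all quasi-free (Hartree-Fock-Bogoliubov) states that are periodic with an arbitrarily large unit cell. All direct, exchange and pairing terms are kept.

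For $U=0$, Eq. (1) is the model of van der Marel [4], apart from a shift of $\mu$. He compared extended $s$-wave ($s^*$), $d$-wave and Néel solutions. He found $d$-wave pairing in a wide region around half filling, an optimal density shifted to the hole doped side by $t'$, and a maximal $T_c$ equal to half the maximal Néel temperature. Coexistence of the two orders has been studied in several mean field schemes [5]. Kampf and Katanin [6] and Laughlin [7] obtained phase diagrams of $U$-$J$ models that also include orbital currents. These calculations rest on a chosen set of order parameters.

Much less is known without such a choice. Bach, Lieb and Solovej [8] determined the unrestricted minimizers of the half filled Hubbard model, and recent rigorous work builds on their theorem [9]. It concerns on-site interactions, which produce no $d$-wave pairing in mean field theory. Deuchert, Geisinger, Hainzl and Loss [10] proved translation invariance for pairing with nonzero angular momentum. They treat radial interactions in the continuum, in an interval of temperatures below $T_c$, without magnetism and without the direct and exchange terms. I use their strategy of combining an entropy inequality [11] with the positivity of a quadratic form. The new point is that on the square lattice a sum rule lets the magnetic gap equation control all competing channels, at any coupling strength. Four results follow.

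**Result 1.** Let $t'=\mu=0$ and $T\ge0$. The function

$$
\Omega=\frac{8(\tau-t)^2}{J}+\frac{4d^2}{J}+\frac{M^2}{2G}-\Big\langle 2T\ln\Big(2\cosh\frac{E}{2T}\Big)\Big\rangle,\qquad E^2=4\tau^2\gamma^2+4d^2\eta^2+M^2,\tag{2}
$$

whose last term is $-\langle E\rangle$ at $T=0$, has exactly one minimum point with $\tau,d,M\ge0$. This point depends continuously on $t,J,U,T$. The minimizers are precisely the equilibrium states of quasiparticles with hopping $\tau$, singlet gap $2de^{i\varphi}\eta$, and a staggered field of strength $M$. The phase $\varphi$ and the direction of the field are arbitrary.

**Result 2.** In the same setting, $d=0$ at all temperatures if $U\ge2J$ or $G\ge2t$. At $T=0$ and fixed $t$ and $u<2$ there are couplings $0<J_1<J_2<\infty$ such that the minimizer is a pure $d$-wave state for $J\le J_1$, has both orders for $J_1<J<J_2$, and is a pure Néel state for $J\ge J_2$.

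**Result 3.** Fix $|t'|<t/2$ and $u<2$. Let $\mathcal W$ be the set of densities $n\in(0,2)$ for which the Fermi surface average in the free band, with weight $\delta(\epsilon_k-\epsilon_F)$, satisfies

$$
\langle\eta^2-\gamma^2/2\rangle_{FS}>2+u .\tag{3}
$$

At the van Hove density $n_{vH}$ the weight is concentrated on the saddle points and the left side equals 4, so $\mathcal W$ is an open set containing $n_{vH}$. On any compact subset of $\mathcal W$ the following holds for all sufficiently small $J$ and all $T\ge0$. The minimizer at density $n$ is unique up to a phase, translation invariant and nonmagnetic. Its gap is $2d\eta$, with $d>0$ at $T=0$.

**Result 4.** (a) Fix $t,t',u$ as in Result 3, a neighbourhood of $n_{vH}$, and $0<\varepsilon<1$. Put

$$
T_\pm=t\exp\Big[-(1\mp\varepsilon)\,\pi\sqrt{\tilde t/J}\Big],\qquad \tilde t=\sqrt{t^2-4t'^2}.
$$

For small $J$ the minimizer is the uniform normal state at every density if $T\ge T_+$. At $T=T_-$ it is a $d$-wave superconductor for some density in the neighbourhood. Outside the neighbourhood it is normal for $T>te^{-ct/J}$, with $c>0$ independent of $J$.

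(b) For all couplings, and any periodic spin independent hopping and site energies, a minimizer has no pairing if $T>J/4$ and no magnetic order if $T>G/2$.

To set up the problem, recall [8] that a quasi-free state $\omega$ is determined by $\rho_{x\sigma,y\sigma'}=\omega(c^\dagger_{y\sigma'}c_{x\sigma})$ and $\alpha_{x\sigma,y\sigma'}=\omega(c_{y\sigma'}c_{x\sigma})$, subject to

$$
0\le\Gamma=\begin{pmatrix}\rho&\alpha\\ \alpha^\dagger&1-\bar\rho\end{pmatrix}\le1 .
$$

Separate the spin structure by writing $\rho=\frac12+g+\vec m\cdot\vec\sigma$ and $\alpha=(a+\vec w\cdot\vec\sigma)i\sigma_2$. As matrices in the site indices, $g$ and $\vec m$ are Hermitian, the singlet amplitude $a$ is symmetric, and the triplet amplitude $\vec w$ is antisymmetric. Let $\operatorname{tr}$ be the trace per site, $\operatorname{Av}$ the average over sites, and $\sum'$ the sum over nearest neighbour bonds per site. By Wick's theorem the free energy is, up to a constant,

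$$
F=2\operatorname{tr}(\epsilon-\mu)g+V-TS,\qquad S=-\tfrac12\operatorname{tr}\big[\Gamma\ln\Gamma+(1-\Gamma)\ln(1-\Gamma)\big],\tag{4}
$$

$$
V=J{\sum}'\big[\vec m_{xx}\cdot\vec m_{yy}-g_{xx}g_{yy}+|\vec m_{xy}|^2-|g_{xy}|^2-2|a_{xy}|^2\big]
+U\operatorname{Av}\big[g_{xx}^2-|\vec m_{xx}|^2+|a_{xx}|^2\big].\tag{5}
$$

The candidate minimizers are built from the quasiparticle Hamiltonian

$$
\mathcal H=\begin{pmatrix}\xi+MP\sigma_3&2d\eta\,i\sigma_2\\ -2d\eta\,i\sigma_2&-\xi-MP\sigma_3\end{pmatrix},\qquad \xi=-2\tau\gamma-4t'\cos k_1\cos k_2-\nu .\tag{6}
$$

Here $P=(-1)^{x_1+x_2}$, $\tau>0$, and I require either $M=0$ or $t'=\nu=0$. Since $P$ anticommutes with $\gamma$ and $\eta$, in both cases $\mathcal H^2$ is the scalar function $E^2=\xi^2+4d^2\eta^2+M^2$. The equilibrium state of $\mathcal H$ is therefore

$$
\Gamma_0=\frac12-\frac{\mathcal H}{2K},\qquad K=E\coth\frac{E}{2T},
$$

with $K=E$ at $T=0$. Introduce the five form factors

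$$
\phi_0=1,\quad\phi_s=\gamma/\sqrt2,\quad\phi_d=\eta/\sqrt2,\quad\phi_1=\sin k_1,\quad\phi_2=\sin k_2,
$$

and put $\lambda_j=\langle\phi_j^2/K\rangle$. With $\lambda_p=\lambda_1=\lambda_2$ these numbers obey the sum rule

$$
\lambda_s+\lambda_d+2\lambda_p=2\lambda_0 .\tag{7}
$$

The state $\Gamma_0$ has density $n=1-\langle\xi/K\rangle$. Of the matrix elements in Eq. (5), the only nonzero ones are $g_{xx}=-\langle\xi/K\rangle/2$ and $m^{(3)}_{xx}=-M\lambda_0P_x/2$ on sites, and $g_{xy}=-\langle\gamma\xi/K\rangle/4$ and $a_{xy}=\mp d\lambda_d$ on horizontal and vertical bonds. Hence the first variation of the energy at $\Gamma_0$ equals $\frac12\operatorname{tr}\mathcal H\,\delta\Gamma$ provided that

$$
\tau=t-\frac J8\Big\langle\frac{\gamma\xi}{K}\Big\rangle,\qquad
\nu=\mu-\Big(J-\frac U2\Big)\Big\langle\frac{\xi}{K}\Big\rangle,\qquad
d=J\lambda_d\,d,\qquad M=G\lambda_0M .\tag{8}
$$

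Because $K\ge E$ and $\langle\gamma^2\rangle=\langle\eta^2\rangle=1$, every solution has $|\tau-t|\le J/8$, $d\le J/4$ and $M\le G$.

The central step is the following criterion. *Suppose that a solution of Eq. (8) satisfies $J\lambda_d\le1$ and one of the conditions*

$$
\text{(A)}\quad t'=\nu=0,\ \ G\lambda_0\le1,\ \ J\lambda_s<1;\qquad\qquad
\text{(B)}\quad M=0,\ \ G\lambda_0+\tfrac12J\lambda_s<1 .
$$

*Then $\Gamma_0$ is a minimizer, and every minimizer is obtained from it by a global phase rotation and a global spin rotation.*

To prove it, let $\Gamma$ be any periodic state, and put $Q=\Gamma-\Gamma_0$, $Z=1-2\Gamma$ and $Z_0=\mathcal H/K$. The energy is quadratic in $\Gamma$, so

$$
F(\Gamma)-F(\Gamma_0)=\tfrac12\operatorname{tr}\mathcal HQ+V(Q)-T[S(\Gamma)-S(\Gamma_0)],
$$

where $V(Q)$ is Eq. (5) evaluated on the components of $Q$.

Up to a constant, $-S=\frac12\operatorname{tr}\chi(Z^2)$ with $\chi(z)=\sum_{l\ge1}z^l/[2l(2l-1)]$. This function satisfies

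$$
\chi(z)\ge\chi(z_0)+\chi'(z_0)(z-z_0)+(z-z_0)^2/12 .
$$

By Klein's inequality [12] the same holds under the trace with $Z^2,Z_0^2$ in place of $z,z_0$. For $T>0$ we have $\chi'(Z_0^2)=K/4T$, which gives the entropy inequality of Ref. [11] in the form

$$
-T[S(\Gamma)-S(\Gamma_0)]\ge\tfrac18\operatorname{tr}K(Z^2-Z_0^2)=\tfrac12\operatorname{tr}KQ^2-\tfrac12\operatorname{tr}\mathcal HQ .\tag{9}
$$

Equality requires $Z^2=Z_0^2$. Both statements remain true at $T=0$, because then $Z^2\le1=Z_0^2$ and $K>0$ almost everywhere. Thus $F(\Gamma)-F(\Gamma_0)\ge\frac12\operatorname{tr}KQ^2+V(Q)$.

For the rest of this argument $g,\vec m,a,\vec w$ denote the components of $Q$. Since $K$ is a real operator that acts only on the site index,

$$
\tfrac12\operatorname{tr}KQ^2=2\operatorname{tr}K\big(g^2+\vec m\cdot\vec m+aa^\dagger+\vec w\cdot\vec w^\dagger\big).
$$

Let $X$ be any one of these matrices, and consider its columns separately. Define

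$$
X^y(k)=\sum_rX_{y+r,y}\,e^{-ik\cdot r},\qquad \|X^y\|^2=\langle K|X^y|^2\rangle,\qquad X^y_j=\langle\phi_jX^y\rangle .
$$

Then $\operatorname{tr}KXX^\dagger=\operatorname{Av}\|X^y\|^2$, $X_{yy}=X^y_0$, and $\sum'|X_{xy}|^2=\operatorname{Av}\sum_{j\ne0}|X^y_j|^2$. Complete the squares in the first two terms of Eq. (5), and drop the nonnegative terms $J|\vec m_{xy}|^2$ and $U|a_{xx}|^2$. The result is

$$
\begin{aligned}
\tfrac12[F(\Gamma)-F(\Gamma_0)]\ \ge\ &\operatorname{Av}\Big[\|g^y\|^2-\big(J-\tfrac U2\big)|g^y_0|^2-\tfrac J2\sum_{j\ne0}|g^y_j|^2\Big]
+\operatorname{Av}\Big[\|\vec m^y\|^2-G|\vec m^y_0|^2\Big]\\
&+\operatorname{Av}\Big[\|a^y\|^2-J\sum_{j\ne0}|a^y_j|^2\Big]+\operatorname{Av}\|\vec w^y\|^2\\
&+\tfrac J4{\sum}'\big[(g_{xx}-g_{yy})^2+|\vec m_{xx}+\vec m_{yy}|^2\big].
\end{aligned}\tag{10}
$$

The function $K$ is invariant under $k_i\to-k_i$ and $k_1\leftrightarrow k_2$. The form factors are therefore mutually orthogonal with the weight $1/K$, except possibly for the pair $\phi_0,\phi_s$. In case (A) this pair is orthogonal too, since $K$ is invariant under $k\to k+(\pi,\pi)$. For any orthogonal subset, Bessel's inequality reads

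$$
\sum_j|X^y_j|^2/\lambda_j\le\|X^y\|^2,
$$

with equality only if $X^y$ is a linear combination of the corresponding functions $\phi_j/K$.

Now the sum rule enters. In both cases it gives $J\lambda_p<J\lambda_0\le1$, and in case (B) it gives $J\lambda_s<G\lambda_0+J\lambda_s/2<1$. The pairing bracket of Eq. (10) is therefore nonnegative, and vanishes only if $a^y=c_y\eta/K$. The spin bracket is nonnegative and vanishes only if $\vec m^y=\vec v_y/K$, with $\vec v_y=0$ in case (B). In case (A) the charge bracket is likewise nonnegative and vanishes only if $g^y=e_y/K$.

For the charge bracket in case (B), split $g^y$ into its part $g_+$ with the full symmetry of the square and the remainder $g_-$. Apply the Schwarz inequality to $g_+$ and Bessel's inequality to $g_-$. The bracket is at least

$$
(1-G\lambda_0-J\lambda_s/2)\|g_+\|^2+\tfrac12\|g_-\|^2,
$$

which is positive unless $g^y=0$. This proves that $\Gamma_0$ is a minimizer.

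If $\Gamma$ is another minimizer, every term in Eq. (10) vanishes. The last line forces $e_y$ to be constant and $\vec v_y$ to be staggered. The symmetry $a_{xy}=a_{yx}$ forces $c_y$ to be constant, because the nearest neighbour Fourier coefficients of $\eta/K$ are $\pm\lambda_d\ne0$. Hence $Z=\mathcal H'/K$, where $\mathcal H'$ commutes with $K$ and is of the type (6), with the same $\tau$, a level $\nu'$, a complex amplitude $d'$ and a staggered field $\vec M'$. In case (B) we already know that $\nu'=\nu$ and $\vec M'=0$.

Equality in Eq. (9) requires $\mathcal H'^2=E^2$. The spin trace of the upper left block of this equation is

$$
(\xi+\nu-\nu')^2+4|d'|^2\eta^2+|\vec M'|^2=\xi^2+4d^2\eta^2+M^2 .
$$

The functions $1,\gamma,\eta^2$ are linearly independent, so $\nu'=\nu$, $|d'|=d$ and $|\vec M'|=M$. The criterion is proven.

Consider first half filling. The function (2) is strictly convex in the variables $(\tau^2,d^2,M^2)$ [13]. Indeed, $(\tau-t)^2$ is convex in $\tau^2$. The integrand of the last term has the strictly increasing derivative $-1/2K$ with respect to $E^2$, and $\gamma^2,\eta^2,1$ are linearly independent. Moreover $\Omega$ is continuous and grows at infinity, locally uniformly in the parameters. It therefore has a unique minimum point, which varies continuously. Its right derivatives with respect to the three variables are

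$$
\frac8J\Big(1-\frac t\tau\Big)-4\lambda_s,\qquad \frac4J-4\lambda_d,\qquad \frac1{2G}-\frac{\lambda_0}2 .\tag{11}
$$

At the minimum each is nonnegative, and is zero if the corresponding variable is positive. The first would be $-\infty$ at $\tau=0$, so $\tau>0$, and then $\tau\ge t$. Since $\langle\gamma/K\rangle=0$, we obtain Eq. (8) with $\nu=0$, together with $J\lambda_d\le1$ and $G\lambda_0\le1$.

Only $J\lambda_s<1$ remains to be checked. If $d>0$, then $J\lambda_d=1$, and Eq. (7) gives $J\lambda_s<2J\lambda_0-1\le1$. If $d=0$, then $1/K$ is a decreasing function of $\gamma^2$, and Chebyshev's integral inequality gives $J\lambda_s\le J\lambda_0/2\le1/2$. Condition (A) thus always holds, which proves Result 1. In particular $s^*$, $s+id$ and triplet pairing, orbital currents, dimers and stripes are all excluded, whatever the coupling.

Next I determine where superconductivity is possible. If $d>0$, then $1=J\lambda_d<2J\lambda_0\le2J/G$, so $U<2J$.

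To see that $d>0$ also requires $G<2t$, let $\kappa$ be the value of $K$ at $\gamma=0$, $\eta^2=2$. Then $\kappa^2\ge8d^2$. As a function of $E$, $K$ is increasing and $K^2-E^2$ is nonincreasing. Consequently $K\ge\kappa$ where $\eta^2\ge2$, and everywhere

$$
K^2\le\kappa^2+4\tau^2\gamma^2+4d^2(\eta^2-2)_+ .\tag{12}
$$

Put $p=\langle(\eta^2-2)_+\rangle$, so that $\langle(2-\eta^2)_+\rangle=1+p$. One has $p<0.21$ [14]. The inequality $\lambda_d=1/J\ge\lambda_0$ means that $\langle(\eta^2-2)/K\rangle\ge0$. Using Eq. (12), Jensen's inequality and $\langle\gamma^2(2-\eta^2)_+\rangle\le2$, we find

$$
\frac p\kappa\ge\Big\langle\frac{(2-\eta^2)_+}{K}\Big\rangle\ge(1+p)\Big(\kappa^2+\frac{8\tau^2}{1+p}\Big)^{-1/2}.
$$

Hence $\kappa^2\le8\tau^2p^2/[(1+p)(1+2p)]<2\tau^2/9$. Equation (12) now gives $K^2\le2\kappa^2+4\tau^2\gamma^2\le4\tau^2(\gamma^2+1/9)$, and therefore $\lambda_0>5/(8\tau)$ [14]. It follows that $G<8\tau/5\le8t/5+G/5$, that is, $G<2t$.

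For the sequence of ground states, set $T=0$. If $d=M=0$, both $\lambda_0$ and $\lambda_d$ diverge, so some order is always present. Consider the ratio $\lambda_d/\lambda_0$. For $M=0$ it is a function $R_d$ of $\zeta=d/\tau$, and for $d=0$ it is a function $R_M$ of $\zeta=M/2\tau$. I claim that both functions are strictly decreasing and tend to 2 as $\zeta\to0$.

The variables $X=|\gamma|/2$ and $Y=|\eta|/2$ are distributed on the triangle $X+Y<1$ with a density proportional to

$$
\big\{[1-(X+Y)^2][1-(X-Y)^2]\big\}^{-1/2}.
$$

Let $A(q)$ be the mean of $\sin^2\theta$ on $(0,\pi/2)$ with weight $(1-q^2\sin^2\theta)^{-1/2}$. It is even, increases with $|q|$, and tends to 1 as $q\to1$. Also $|A'/A|\le|q|/(1-q^2)$, since $A'/A$ is the difference of two averages of $q\sin^2\theta/(1-q^2\sin^2\theta)$.

For $d=0$ we have $E\propto(z^2+\zeta^2)^{1/2}$ with $z=2X$. The substitution $Y=(1-X)\sin\theta$ shows that the mean of $Y^2$ at fixed $z$ is

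$$
(1-X)^2A\Big(\frac{1-X}{1+X}\Big),\tag{13}
$$

which decreases strictly from the value 1 as $z$ increases.

For $M=0$ we have $E\propto Y(z^2+\zeta^2)^{1/2}$ with $z=X/Y$, and the factor $1/Y$ is absorbed by $dX\,dY/Y=dz\,dY$. The substitution $Y=\sin\theta/(1+z)$ shows that the mean of $Y^2$ at fixed $z$ is $(1+q)^2A(q)/4$, with $q=(1-z)/(1+z)$. This increases with $q$, also for $q<0$, where $|A'/A|<2/(1+q)$. So it too decreases strictly from 1 as $z$ increases.

In each case $\lambda_d/\lambda_0$ is twice the average of this decreasing function, the weight being $(z^2+\zeta^2)^{-1/2}$ times a fixed density. Raising $\zeta$ multiplies the weight by an increasing function of $z$, which lowers the average. As $\zeta\to0$ the total weight diverges only at $z=0$, so the average tends to 1. This proves the claim.

Now fix $t$ and $u<2$, and minimize $\Omega$ on the face $M=0$. At this restricted minimum $d>0$, and Eq. (11) gives $t/J=\tau\lambda_d-\tau\lambda_s/2$. The right side depends only on $\zeta=d/\tau$. Thus $\zeta(J)$ is injective as well as continuous. It tends to zero with $J$, so it is strictly increasing. By convexity the restricted minimum is the full minimum exactly when $G\lambda_0\le1$, that is, when $R_d(\zeta(J))\ge1+u/2$. The couplings with $M=0$ therefore form an interval $(0,J_1]$ with $J_1>0$.

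On the face $d=0$ one has instead $t/J=(1+u/2)\tau\lambda_0-\tau\lambda_s/2$, and $\zeta=M/2\tau$ increases with $J$ for the same reason. This face contains the full minimum exactly when $R_M(\zeta(J))\le1+u/2$, which defines an interval $[J_2,\infty)$. Both $J_1$ and $J_2$ are finite, because $d=0$ and $M>0$ for $G\ge2t$. The two intervals are disjoint, since $d=M=0$ is impossible. Hence $J_1<J_2$, and Result 2 is proven. For $U=0$ the ground state is thus a pure antiferromagnet at $J=2t$ already, well below the threshold $5.6t$ reported in Ref. [4].

I now turn to the doped $t$-$t'$ band, where condition (B) is needed. Take $M=0$, and $J$ so small that $|t'|<(t-J/8)/2$. For given $\tau$ and $\nu$, let $d\ge0$ minimize $4d^2/J-\langle2T\ln(2\cosh(E/2T))\rangle$. By strict convexity in $d^2$, this $d$ is unique and continuous in $\tau,\nu$, and it satisfies $J\lambda_d\le1$ and $d=J\lambda_dd$. The two continuous functions

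$$
\tau-t+\tfrac J8\langle\gamma\xi/K\rangle\qquad\text{and}\qquad1-\langle\xi/K\rangle-n
$$

change sign between $\tau=t\pm J/8$ and between large negative and positive $\nu$, respectively. By the Poincaré-Miranda theorem they have a common zero. Choosing $\mu$ from Eq. (8) gives a solution of any prescribed density $n\in(0,2)$. At $T=0$ it has $d>0$, since otherwise $\lambda_d$ would diverge at the Fermi surface. If it satisfies (B), it is the minimizer for this $\mu$, and hence also at fixed density $n$.

Suppose that (B) fails along a sequence of such solutions with $J\to0$, $n\to n_*\in\mathcal W$ and arbitrary temperatures. Since $G<2J$ and $\lambda_s\le2\lambda_0$, failure implies $3J\lambda_0\ge1$. As $K\ge2T$, this forces $T\le3J/2$. Therefore $b=\max(d,T)$ is positive and tends to zero, $\tau\to t$, and the density equation shows that $\nu$ tends to the free Fermi level $\nu_*$ at density $n_*$.

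The only critical points of the band are its two extrema and the saddle points $(\pi,0)$ and $(0,\pi)$, which lie at energy $4t'$. Let $f\ge0$ be continuous, and if $\nu_*=4t'$ let it vanish near the saddle points. Then

$$
\frac{\langle f/K\rangle}{2\ln(t/b)}\longrightarrow\langle f\,\delta(\epsilon-\nu_*)\rangle .\tag{14}
$$

To see this, use $\max(|\xi|,b|\eta|)\le K\le|\xi|+6b$. In the region $|\eta|\ge r$, with $r>0$ fixed, take $\xi$ as a coordinate across the Fermi surface. Both bounds then give the stated limit for that region. Near the four nodes, $(\xi,\eta)$ are regular coordinates. The region $|\eta|<r$ therefore contributes to $\langle f/K\rangle$ at most a constant times

$$
1+\int_{-r}^{r}d\eta\int_{-t}^{t}\frac{d\xi}{\max(|\xi|,b|\eta|)}=4r\ln(t/b)+O(1).
$$

Letting $r\to0$ proves Eq. (14).

If $\nu_*\ne4t'$, it follows that $\langle f/K\rangle/\lambda_0\to\langle f\rangle_{FS}$ for every continuous $f$. If $\nu_*=4t'$, the density of states is infinite, so Eq. (14) implies $\lambda_0/\ln(t/b)\to\infty$. The normalized weight $1/(\lambda_0K)$ then concentrates on the saddle points, and the same conclusion holds.

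On the other hand, failure of (B) together with $J\lambda_d\le1$ gives

$$
\langle(\eta^2-\gamma^2/2)/K\rangle\le(2+u)\lambda_0 .
$$

In the limit this contradicts Eq. (3), and Result 3 is proven.

The set $\mathcal W$ does not shrink as $J\to0$. For $t'=U=0$ it contains $0.86\le n\le1.14$ [15], including the perfectly nested band. For $t'<0$ one has $\epsilon-4t'>-2t\gamma$ away from the saddle points. Hence $n_{vH}<1$, on the hole doped side.

It remains to discuss the transition temperatures. Expansion about the two saddle points shows that the band with hopping $\tau$ has, per spin, the density of states

$$
\frac{1}{2\pi^2\sqrt{\tau^2-4t'^2}}\,\ln\frac{t}{|e-4t'|}+O(1)
$$

at energy $e$, uniformly on the band for $\tau$ near $t$. The overlap of two symmetric decreasing functions is largest when their centres coincide. Therefore, as $J,T\to0$ and uniformly in $\nu$,

$$
\lambda_0\le\Big\langle\frac1{\max(|\xi|,2T)}\Big\rangle\le(1+o(1))\frac{\ln^2(t/T)}{2\pi^2\tilde t}.\tag{15}
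$$

The middle expression decreases with $T$. For all $T\ge T_+$ we thus have $J\lambda_d\le2J\lambda_0\le(1-\varepsilon)^2+o(1)<1$, and so $d=0$.

At $T=T_-$, choose $\nu=4t'$ and solve the first equation of (8) by the intermediate value theorem. The density of this solution tends to $n_{vH}$. If it had $d=0$, then $K\le|\xi|+2T$, and Eq. (15) would be an asymptotic equality. Concentration on the saddle points would give $\lambda_d/\lambda_0\to2$, and hence $J\lambda_d\to(1+\varepsilon)^2$. This contradicts $J\lambda_d\le1$, so $d>0$.

We may assume that the chosen neighbourhood of $n_{vH}$ has compact closure in $\mathcal W$. Inside it, these solutions satisfy (B) by the preceding argument. Outside it, suppose that a solution has $d>0$ or violates (B). Then $3J\lambda_0\ge1$ and $T\le3J/2$, so for small $J$ the level $\nu$ stays a fixed distance away from $4t'$. The first inequality in Eq. (15) now gives $\lambda_0\le(C/t)\ln(t/T)$, and therefore $T\le te^{-t/(3CJ)}$. This proves Result 4(a).

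The dependence of the exponent on $J^{-1/2}$ is the familiar van Hove enhancement [16]. What is added here is that no state of any other symmetry or period orders first. In particular, the ratio of the highest magnetic ordering temperature to the highest $T_c$ tends to zero with $J$.

For Result 4(b), let $\Gamma'$ be the image of an arbitrary state $\Gamma$ under a symmetry of $F$, and put $Q=(\Gamma-\Gamma')/2$. The function $x\ln x+(1-x)\ln(1-x)-2x^2$ is convex, so

$$
F(\Gamma)-F\big(\tfrac12(\Gamma+\Gamma')\big)\ge T\operatorname{tr}Q^2+V(Q).
$$

For the phase rotation $c\to ic$, $Q$ consists of the pairing amplitudes of $\Gamma$. Equation (5) then bounds the right side from below by $(T-J/4)\operatorname{tr}Q^2$. For a spin rotation by $\pi$ about any axis, $Q$ consists of the components of $\vec m$ and $\vec w$ transverse to that axis, and the lower bound is $(T-G/2)\operatorname{tr}Q^2$. Above the respective temperatures a minimizer must have $Q=0$, as claimed.

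For $U=0$ these bounds are $J/4$ and $J/2$, the two temperatures whose ratio was emphasized in Ref. [4]. They hold for every band and every spatial pattern of order. The magnetic bound is reached at half filling as $t\to0$ with $t'=0$. Indeed, a normal minimizer has $J\lambda_s\le1/2$ and hence $\tau\le4t/3$, so that $G\lambda_0\to G/2T$, which exceeds 1 for $T<G/2$. The value $J/4$ is the solution of the linearized equation $J\lambda_d=1$ for a flat band, but Result 2 shows that this transition is not realized at half filling.

In summary, the unrestricted mean field theory of the half filled $t$-$J$-$U$ model with nearest neighbour hopping reduces exactly to a convex problem in three variables. Its only orders are Néel order and $d$-wave pairing. At weak coupling, uniform $d$-wave pairing is the only order in a finite range of densities around the van Hove filling, and it sets the highest ordering temperature. These statements concern quasi-free states, and fluctuations beyond them are not included. Away from half filling the proofs do not determine the ordered phases at strong coupling, in the low density $s^*$ region, or for $|t'|\ge t/2$, which includes the value $t'=-0.7t$ quoted in Ref. [4]. Criterion (B) itself holds for any $t'$ and any coupling.

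**References**

[1] I. Affleck and J. B. Marston, Phys. Rev. B **37**, 3774 (1988).

[2] G. Kotliar, Phys. Rev. B **37**, 3664 (1988).

[3] J. Zaanen and O. Gunnarsson, Phys. Rev. B **40**, 7391 (1989).

[4] D. van der Marel, arXiv:cond-mat/9309003.

[5] M. Inui, S. Doniach, P. J. Hirschfeld and A. E. Ruckenstein, Phys. Rev. B **37**, 2320 (1988); F. Yuan, Q. Yuan, C. S. Ting and T. K. Lee, arXiv:cond-mat/0409596; M. Abram, arXiv:1411.1900.

[6] A. P. Kampf and A. A. Katanin, arXiv:cond-mat/0212190.

[7] R. B. Laughlin, arXiv:1306.5359.

[8] V. Bach, E. H. Lieb and J. P. Solovej, J. Stat. Phys. **76**, 3 (1994).

[9] E. Langmann and J. Lenells, arXiv:2611.28597, and references therein.

[10] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.

[11] C. Hainzl, M. Lewin and R. Seiringer, Rev. Math. Phys. **20**, 1283 (2008); R. L. Frank, C. Hainzl, R. Seiringer and J. P. Solovej, J. Amer. Math. Soc. **25**, 667 (2012).

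[12] If $\sum_if_i(z)h_i(z_0)\ge0$ for $z,z_0$ in the spectra of Hermitian matrices $B,B_0$, then $\sum_i\operatorname{Tr}f_i(B)h_i(B_0)\ge0$. This follows by expanding in the two eigenbases. For periodic operators it is applied to the finite matrices at each Bloch momentum.

[13] Convexity in the square of the quasiparticle Hamiltonian is also used in Ref. [8]. A hidden convexity of Eliashberg theory is used by D. Rens, arXiv:2611.21773.

[14] Both $|\gamma|$ and $|\eta|$ have the density $(2/\pi^2)\mathbf K(\sqrt{1-x^2/4})$ on $0<x<2$, where $\mathbf K$ is the complete elliptic integral of the first kind. Since $\mathbf K$ is increasing and $\mathbf K(1/\sqrt2)<1.86$,

$$
p\le\frac{2}{\pi^2}\cdot1.86\cdot\frac{4(\sqrt2-1)}3<0.21 .
$$

Next use the standard bound $\mathbf K(q)\ge\ln(4/\sqrt{1-q^2})$, integrate by parts, and use $\operatorname{arsinh}z\ge\max(0,\ln2z)$. This gives

$$
\frac{1}{2\tau}\big\langle(\gamma^2+\tfrac19)^{-1/2}\big\rangle\ge\frac1{\pi^2\tau}\int_0^2\frac{\ln(8/x)\,dx}{\sqrt{x^2+1/9}}\ge\frac{\ln4\,\ln12+\frac12\ln^212}{\pi^2\tau}>\frac5{8\tau}.
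$$

[15] For $t'=0$, Eq. (13) shows that the left side of Eq. (3) is $4(1-X)^2A(q)-2X^2$, with $X=|\epsilon_F|/4t$ and $q=(1-X)/(1+X)$. This decreases with $X$. In terms of complete elliptic integrals, $A=(\mathbf K-\mathbf E)/(q^2\mathbf K)$. At $q^2=3/4$, where $X>0.07$, the tabulated values $\mathbf K=2.15652$ and $\mathbf E=1.21106$ give $2.004>2$. The corresponding doping satisfies $|1-n|\ge(2/\pi^2)\int_0^{0.14}\ln(8/x)\,dx>0.14$.

[16] J. E. Hirsch and D. J. Scalapino, Phys. Rev. Lett. **56**, 2732 (1986).
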